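\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\Gan}{\Gamma_{\operatorname{an}}}
\newcommand{\Gar}{\Gamma_{\operatorname{ar}}}

\title[The variance of squarefree numbers in progressions]{A short proof of the variance formula for squarefree numbers in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nunes's asymptotic formulas for the variance and the correlations of squarefree numbers in the reduced classes to a fixed modulus. The square sieve is replaced by one application of the Cauchy--Schwarz inequality and the divisor bound. The resulting error term is smaller than the original one.
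\end{abstract}
\maketitle

\section{Introduction}

Let $1\leq q\leq X$ and $(a,q)=1$. We measure the irregularity of the squarefree numbers in the class $a$ modulo $q$ by
\[
E(X,q,a)=\sum_{\substack{n\leq X\\ n\equiv a\bmod q}}\mu^2(n)-C(q)\frac Xq,
\qquad\text{where}\quad C(q)=\prod_{p\nmid q}\left(1-\frac1{p^2}\right).
\]
For a single class, Hooley \cite{Hooley} obtained $E(X,q,a)\ll_\epsilon (X/q)^{1/2}+q^{1/2+\epsilon}$. More can be said about the variance
\[
\mathcal M_2(X,q)=\sums_{a\bmod q}E(X,q,a)^2,
\]
in which $a$ runs over the reduced classes. Croft \cite{Croft} evaluated a closely related quantity on average over $q$, and Blomer \cite{Blomer} bounded $\mathcal M_2(X,q)$ from above for each $q$. The first asymptotic formula for an individual modulus is due to Nunes \cite[Theorem 1.1]{Nunes}. Our purpose is to give a simpler proof of it.

\begin{thm}[Nunes]\label{main}
For $X\geq2$ and $1\leq q\leq X$,
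\[
\mathcal M_2(X,q)=C\prod_{p\mid q}\left(1+\frac2p\right)^{-1}X^{1/2}q^{1/2}
+O\left(d(q)X^{1/3}q^{2/3}+X^{23/15}q^{-13/15}(\log X)^{15}\right),
\]
with an absolute implied constant. Here\footnote{This is the product that defines $C$ in \cite{Nunes}. The decimal value $0.167\ldots$ printed beside it in the arXiv version should read $0.238\ldots$.}
\begin{equation}\label{C}
C=\frac{\zeta(3/2)}{\pi}\prod_p\left(1-\frac3{p^2}+\frac2{p^3}\right).
\end{equation}
\end{thm}

Nunes also studied the correlations
\[
\mathcal M_2[m](X,q)=\sums_{a\bmod q}E(X,q,a)E(X,q,ma),
\]
where $m\neq0$ is an integer coprime to $q$. These need no additional argument, so we treat them at the same time. Put
\begin{equation}\label{Gamma}
\Gan(m)=\frac{1+\sqrt{|m|}-\sqrt{|m-1|}}{m},\qquad
\Gar(m)=\prod_{p\mid m}\frac{p^2+p-1-(m,p^2)^{3/2}}{(p-1)(p+2)}.
\end{equation}

\begin{thm}\label{mainm}
Let $m\neq0$ be an integer and let $\epsilon>0$. For $1\leq q\leq X$ with $(m,q)=1$,
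\begin{multline}\label{maineq}
\mathcal M_2[m](X,q)=\frac C2\,\Gan(m)\Gar(m)\prod_{p\mid q}\left(1+\frac2p\right)^{-1}X^{1/2}q^{1/2}\\
+O_{m,\epsilon}\left(d(q)X^{1/3}q^{2/3}+X^{7/5+\epsilon}q^{-4/5}+X^{3/2+\epsilon}q^{-1}\right).
\end{multline}
\end{thm}

When $\epsilon=1/30$, each of the last two error terms is at most $X^{23/15}q^{-13/15}$. Since $\Gan(1)=2$ and $\Gar(1)=1$, Theorem \ref{main} follows, even without its logarithmic factor.

The same choice of $\epsilon$ gives \cite[Theorem 1.2]{Nunes}, which is stated there for all $m$ and proved for squarefree $m$. To compare the constants, note that the factor of $\Gar(m)$ at $p$ equals
\[
-\frac{p^2-1}{p+2}\quad\text{if }p^2\mid m,
\qquad
\left(1+\frac{p+p^{1/2}+1}{p^{3/2}+p^{1/2}+1}\right)^{-1}\quad\text{otherwise.}
\]
As $\prod_{p\mid q}(1+2/p)\leq d(q)\ll_\epsilon q^\epsilon$, we also obtain the following consequence. In \cite{Nunes} it appears with $31/41$ in place of $9/13$.

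\begin{cor}\label{cor}
Fix $\epsilon>0$. If $X\to\infty$ and $X^{9/13+\epsilon}\leq q\leq X^{1-\epsilon}$, then, uniformly in $q$,
\[
\mathcal M_2(X,q)\sim C\prod_{p\mid q}\left(1+\frac2p\right)^{-1}X^{1/2}q^{1/2}.
\]
\end{cor}

\subsection{Discussion about earlier proofs}

The argument of \cite{Nunes} has two long parts. One computes a singular series for each shift $\ell$ in $\mu^2(n)\mu^2(mn+\ell q)$ and sums it over $\ell$. It distinguishes five local cases and the two signs of $m$. The other bounds the contribution of large square divisors. It uses Heath-Brown's square sieve \cite{HB}, complete exponential sums in three variables, Shiu's theorem, and an interpolation with a second counting bound.

Le Boudec \cite{LB} proved that $\mathcal M_2(X,q)\ll_\epsilon X^\epsilon(X^{1/2}q^{1/2}+Xq^{-1/2})$ by the geometry of numbers. He suggested that his lattice point argument could take the place of the square sieve in \cite{Nunes}, which would give Corollary \ref{cor} with the exponent $5/7$. This is the closest earlier simplification that we know of. It leaves the treatment of the main term unchanged.

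Parry \cite{Parry} considered $k$-free numbers in all classes modulo $q$. By contour integration he lowered the analogue of the first error term in Theorem \ref{main}, while his second error term is $X^{5/3+\epsilon}q^{-1}$ when $k=2$. Gorodetsky, Matom\"aki, Radziwi\l\l{} and Rodgers \cite{GMRR} used Dirichlet $L$-functions to obtain the asymptotic formula for prime $q$ as small as $X^{5/11+\epsilon}$, and they indicate that their method extends to composite moduli. Their range is much wider than ours. Their error term saves only a small power of $X/q$, so it does not give Theorem \ref{main}.

\subsection{A double sum over square divisors}

Our proof is organized around the quantities
\begin{equation}\label{N}
N(j,k)=\#\left\{(u,v)\in\Z_{>0}^2:\ j^2u\leq X,\ k^2v\leq X,\ (uv,q)=1,\ mj^2u\equiv k^2v\bmod q\right\},
\end{equation}
where $(jk,q)=1$. Each of the two parts described above is replaced by a short argument.

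For small $jk$ we sum over the shifts before summing over $j$ and $k$. The sum over the shifts has a closed form, valid for every $m$ (Lemma \ref{small}). The terms of size $X^2/q$ then cancel pair by pair, and the constant in \eqref{maineq} comes from a single Euler product.

For large $jk$ we write the congruence as $m(j/k)^2\equiv v/u$ and separate its two sides by the Cauchy--Schwarz inequality (Lemma \ref{large}). This leaves two congruences between products, which the divisor bound handles. No sieve, exponential sum, $L$-function or result from the geometry of numbers is needed, and no common factors have to be extracted in this step.

Several ingredients have precedents. The expansion over pairs $(j,k)$ is used in \cite{LB} and \cite{Parry}, and a close relative of our series \eqref{F} occurs in \cite{Parry}. A sum over shifts is converted into an integral in \cite{Nunes2}. The convolution argument of Section \ref{sec-main} is a condensed form of \cite[Lemmas 4.2 and 4.3]{Nunes}, which build on work of Croft and Pillichshammer. Counting the solutions of $uv'\equiv u'v$ with the divisor bound is standard (see \cite{ACZ} for sharper results), and Lemma \ref{large} may be viewed as an elementary counterpart of the use of fourth moments in \cite{GMRR}.

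\section{Notation}

Throughout, $H=X/q\geq1$. A star on a sum restricts all its variables to be coprime to $q$. Implied constants may depend on $m$ and $\epsilon$, and the value of $\epsilon$ may change from line to line. We write $d(n)$ for the number of divisors of $n$, so that $d(n)\ll n^\epsilon$.

With $\{x\}$ the fractional part of $x$, put
\[
B(x)=\{x\}(1-\{x\}),\qquad B_m(x)=\frac{B(x)+B(mx)-B((m-1)x)}{2m}.
\]
The function $B$ is even and satisfies $|B(x)-B(x')|\leq\min(1,|x-x'|)$. In particular $B(x)$ and $B_m(x)$ are $O(|x|)$.

Given positive integers $j$ and $k$, we always write
\[
g=g(j,k)=(mj^2,k^2).
\]
Since $g\leq|m|(j,k)^2$, we have
\begin{equation}\label{conv}
\sum_{j,k}\frac{g}{(jk)^{8/5}}\leq|m|\sum_{f\geq1}f^2\sum_{f\mid j,\ f\mid k}\frac1{(jk)^{8/5}}=|m|\,\zeta(6/5)\zeta(8/5)^2\ll1.
\end{equation}
This ensures the absolute convergence of the sums over $j,k$ below.

\section{Initial steps}

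Let $I$ be an interval of length $|I|$ and let $(c,q)=1$. By M\"obius inversion, for every integer $b$,
\begin{equation}\label{count}
\sums_{\substack{n\in I\\ n\equiv b\bmod c}}1=\sum_{e\mid q}\mu(e)\left(\frac{|I|}{ec}+O(1)\right)=\frac{\varphi(q)}{q}\frac{|I|}{c}+O(d(q)).
\end{equation}
Together with the identity $\mu^2(n)=\sum_{j^2\mid n}\mu(j)$, this gives
\[
\sums_{n\leq X}\mu^2(n)=\sums_{j\leq X^{1/2}}\mu(j)\left(\frac{\varphi(q)H}{j^2}+O(d(q))\right)=\varphi(q)C(q)H+O\big(d(q)X^{1/2}\big),
\]
because $C(q)=\sum^*_j\mu(j)j^{-2}$. Multiplying out $E(X,q,a)E(X,q,ma)$ and using the same identity, we find that
\begin{align}
\mathcal M_2[m](X,q)&=\sums_{j,k}\mu(j)\mu(k)N(j,k)-2C(q)H\sums_{n\leq X}\mu^2(n)+\varphi(q)C(q)^2H^2\notag\\
&=\sums_{j,k}\mu(j)\mu(k)\left(N(j,k)-\frac{\varphi(q)H^2}{j^2k^2}\right)+O\big(d(q)HX^{1/2}\big).\label{start}
\end{align}

\begin{lem}\label{small}
Whenever $(jk,q)=1$,
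\[
N(j,k)-\frac{\varphi(q)H^2}{j^2k^2}=\varphi(q)\frac{g^2}{j^2k^2}B_m\left(\frac Hg\right)+O(d(q)H).
\]
\end{lem}

\begin{proof}
In \eqref{N} write $n=j^2u$ and $k^2v=mn+\ell q$. For a given $\ell\in\Z$ we must count the integers $n$ in the interval
\[
I(\ell)=\{x\in(0,X]:\ 0<mx+\ell q\leq X\}
\]
such that $(n,q)=1$, $j^2\mid n$ and $k^2\mid mn+\ell q$. As $(g,q)=1$, the congruence $mj^2u\equiv-\ell q\bmod k^2$ is soluble exactly when $g\mid\ell$. In that case it determines $u$ modulo $k^2/g$, so the two divisibility conditions define one class of $n$ modulo $j^2k^2/g$. Only $O(H)$ of the intervals $I(\ell)$ are nonempty, and hence \eqref{count} gives
\begin{equation}\label{lines}
N(j,k)=\frac{\varphi(q)}{q}\frac{g}{j^2k^2}\sum_{h\in\Z}|I(gh)|+O(d(q)H).
\end{equation}
Put $Y=H/g$ and rescale $x$ by the factor $gq$. Then
\[
\frac1{gq}\sum_{h\in\Z}|I(gh)|=\int_0^Y\#\{h\in\Z:0<mx+h\leq Y\}\,dx=\int_0^Y\big(\lfloor Y-mx\rfloor-\lfloor-mx\rfloor\big)\,dx.
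\]
For $t\notin\Z$ we have $\lfloor t\rfloor=t-\frac12+\frac12B'(t)$. The last integral therefore equals
\[
Y^2+\frac12\int_0^Y\big(B'(Y-mx)-B'(-mx)\big)\,dx=Y^2+B_m(Y).
\]
Inserting this in \eqref{lines} proves the lemma.
\end{proof}

\section{Main term}\label{sec-main}

In view of \eqref{start} and Lemma \ref{small}, the expected value of $\mathcal M_2[m](X,q)$ is
\begin{equation}\label{A}
\mathcal A=\varphi(q)\sums_{j,k}\mu(j)\mu(k)\frac{g^2}{j^2k^2}B_m\left(\frac Hg\right).
\end{equation}
We evaluate it by reduction to a sum without arithmetic weights.

\begin{lem}\label{model}
For every $Y\geq0$,
\[
\sum_{n\geq1}B\left(\frac Y{n^2}\right)=\frac{\zeta(3/2)}{\pi}Y^{1/2}+O\big(Y^{1/3}\big).
\]
\end{lem}

\begin{proof}
The sum is $\int_0^\infty B(Y/\lceil x\rceil^2)\,dx$. Since $0\leq x^{-2}-\lceil x\rceil^{-2}\leq2x^{-3}$, replacing $\lceil x\rceil$ by $x$ changes it by at most
\[
\int_0^\infty\min(1,2Yx^{-3})\,dx\ll Y^{1/3}.
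\]
The new integral is $Y^{1/2}\int_0^\infty B(t^2)t^{-2}\,dt$. Now $B(x)=2\sum_{h\geq1}(\pi h)^{-2}\sin^2(\pi hx)$. Integrating by parts and using Fresnel's integral, we get
\[
\int_0^\infty\frac{\sin^2(\pi ht^2)}{t^2}\,dt=2\pi h\int_0^\infty\sin(2\pi ht^2)\,dt=\frac\pi2h^{1/2}.
\]
Summation over $h$ produces the constant $\zeta(3/2)/\pi$.
\end{proof}

\begin{prop}\label{propA}
We have
\[
\mathcal A=\frac C2\,\Gan(m)\Gar(m)\prod_{p\mid q}\left(1+\frac2p\right)^{-1}X^{1/2}q^{1/2}+O\big(d(q)X^{1/3}q^{2/3}\big).
\]
\end{prop}

\begin{proof}
Group the terms of \eqref{A} by the value $r$ of $g$. Then $\mathcal A=\varphi(q)\sum_rw(r)B_m(H/r)$, where, for $s\geq1$,
\begin{equation}\label{F}
\sum_{r\geq1}\frac{w(r)}{r^s}=\sums_{j,k}\mu(j)\mu(k)\frac{g^{2-s}}{j^2k^2}=\prod_{p\nmid q}F_p(s),
\qquad F_p(s)=1-\frac1{p^2}-\frac{(m,p^2)^{2-s}}{p^2}+\frac1{p^{2s}}.
\end{equation}
Indeed, the summand is multiplicative in the pair $(j,k)$, and the four terms of $F_p$ come from the pairs $(1,1)$, $(p,1)$, $(1,p)$ and $(p,p)$. Taking out a factor $\zeta(2s)$, we obtain $w(r)=\sum_{tn^2=r}\beta(t)$, where
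\begin{equation}\label{beta}
\sum_{t\geq1}\frac{\beta(t)}{t^s}=\prod_{p\mid q}(1-p^{-2s})\prod_{p\nmid q}(1-p^{-2s})F_p(s).
\end{equation}
For $p\nmid mq$ the factor at $p$ is $1-2p^{-2}+2p^{-2-2s}-p^{-4s}$. Thus \eqref{beta} converges absolutely for $s\geq1/3$, and
\[
\sum_{t\geq1}\frac{|\beta(t)|}{t^{1/3}}\ll\prod_{p\mid q}(1+p^{-2/3})\prod_p(1+5p^{-4/3})\ll d(q).
\]
We apply Lemma \ref{model} with $Y=H/t$, $|m|H/t$ and $|m-1|H/t$. This yields
\[
\mathcal A=\varphi(q)\sum_{t\geq1}\beta(t)\sum_{n\geq1}B_m\left(\frac H{tn^2}\right)
=\frac{\zeta(3/2)}{2\pi}\Gan(m)\,qH^{1/2}\cdot\frac{\varphi(q)}q\sum_{t\geq1}\frac{\beta(t)}{t^{1/2}}+O\big(d(q)qH^{1/3}\big).
\]
By \eqref{beta}, the quantity $\frac{\varphi(q)}q\sum_t\beta(t)t^{-1/2}$ is an Euler product. Its factor at $p\nmid mq$ is
\[
1-\frac3{p^2}+\frac2{p^3}=\left(1-\frac1p\right)^2\left(1+\frac2p\right),
\]
as in \eqref{C}. Its factor at $p\mid q$ is $(1-1/p)^2$, which accounts for $(1+2/p)^{-1}$. Its factor at $p\mid m$ is $(1-1/p)F_p(1/2)$, and the ratio of this to the displayed expression is $p^2F_p(1/2)/((p-1)(p+2))$. That is the factor of $\Gar(m)$ in \eqref{Gamma}.
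\end{proof}

\section{Bounding $S_{>y}$}

It remains to control the large square divisors, that is, the sum
\[
S_{>y}=\sums_{jk>y}N(j,k).
\]

\begin{lem}\label{large}
For every $y\geq1$,
\begin{equation}\label{largeeq}
S_{>y}\ll X^\epsilon\left(\frac X{y^{1/2}}+\frac X{q^{1/2}}+\frac{X^2}{y^{3/2}q^{1/2}}+\frac{X^2}{yq}\right).
\end{equation}
\end{lem}

\begin{proof}
Only $j,k\leq X^{1/2}$ contribute. We cover the relevant pairs by $O(\log^22X)$ boxes
\[
J\leq j<2J,\qquad K\leq k<2K,\qquad\text{with}\quad y/4<P:=JK\leq X.
\]
In such a box the variables of \eqref{N} satisfy $u\leq X/J^2$ and $v\leq X/K^2$. Let $W=X^2/P^2$ be the product of these two bounds. For a reduced class $a$ modulo $q$ put
\[
r_1(a)=\#\{(j,k):\ mj^2\equiv ak^2\bmod q\},\qquad r_2(a)=\#\{(u,v):\ v\equiv au\bmod q\},
\]
where all the variables are positive, coprime to $q$ and in the ranges just given. The box contributes at most $\sum^*_ar_1(a)r_2(a)$ to $S_{>y}$.

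The sum $\sum^*_ar_2(a)^2$ counts the solutions of $uv'\equiv u'v\bmod q$. Both products are at most $W$, so there are at most $W(1+W/q)$ possibilities for the pair of products. Each product has $O(X^\epsilon)$ factorizations, whence
\[
\sums_{a\bmod q}r_2(a)^2\ll X^\epsilon W\left(1+\frac Wq\right).
\]
Likewise $\sum^*_ar_1(a)^2$ counts the solutions of $(jk')^2\equiv(j'k)^2\bmod q$. Here the products $jk'$ and $j'k$ are less than $4P$, and a reduced class has at most $2d(q)\ll X^\epsilon$ square roots modulo $q$. Hence
\[
\sums_{a\bmod q}r_1(a)^2\ll X^\epsilon P\left(1+\frac Pq\right).
\]
By the Cauchy--Schwarz inequality,
\[
\sums_{a\bmod q}r_1(a)r_2(a)\ll X^\epsilon\frac X{P^{1/2}}\left(1+\frac{P^{1/2}}{q^{1/2}}\right)\left(1+\frac X{Pq^{1/2}}\right).
\]
We obtain \eqref{largeeq} on expanding the product and using $P>y/4$.
\end{proof}

\section{Proof of Theorem \ref{mainm}}

Take
\[
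y=\max\big(X^{1/2},\,X^{2/5}q^{1/5}\big).
\]
We subtract \eqref{A} from \eqref{start}. To the terms with $jk\leq y$ we apply Lemma \ref{small}. In the others we take absolute values and use $B_m(H/g)\ll H/g$. The result is
\[
\mathcal M_2[m](X,q)-\mathcal A\ll d(q)Hy\log2y+XH\sum_{jk>y}\frac1{j^2k^2}+X\sum_{jk>y}\frac g{j^2k^2}+S_{>y}.
\]
Since $y\geq X^{1/2}$, the second term on the right is $\ll XHy^{-1}\log2y\leq Hy\log2y$. By \eqref{conv}, the third is $\ll Xy^{-2/5}\leq X^{4/5}$. Inside the brackets in \eqref{largeeq}, the first term is at most $X^{3/4}$. The other three are at most $Hy$, because $y^2\geq X\geq q$ and $y^{5/2}\geq Xq^{1/2}$. We may assume that $\epsilon\leq1/20$, and so
\[
\mathcal M_2[m](X,q)-\mathcal A\ll X^\epsilon Hy+X^{4/5}\ll X^{7/5+\epsilon}q^{-4/5}+X^{3/2+\epsilon}q^{-1}+X^{4/5}.
\]
Finally,
\[
X^{4/5}=\big(X^{1/3}q^{2/3}\big)^{3/5}\big(X^{3/2}q^{-1}\big)^{2/5}\leq X^{1/3}q^{2/3}+X^{3/2}q^{-1}.
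\]
Proposition \ref{propA} now gives \eqref{maineq}. This proves Theorem \ref{mainm}, and with it Theorem \ref{main}.\qed

\begin{rmk}
One further observation, not needed above, removes the term $X^{7/5+\epsilon}q^{-4/5}$ from \eqref{maineq}. The points counted by $r_2(a)$ lie in a lattice of determinant $q$, and in a rectangle of area $W$ with a corner at the origin. Suppose that these points and the origin are not collinear. A triangulation of their convex hull that uses all of them as vertices has at least $r_2(a)-1\geq r_2(a)/2$ triangles, each of area at least $q/2$. Thus $r_2(a)\leq4W/q$, and such classes contribute at most $4PW/q=4X^2/(Pq)$ to $\sum^*_ar_1(a)r_2(a)$.

Over the remaining classes, $\sum r_2(a)^2$ is at most the number of solutions of $uv'=u'v$, which is $O(X^\epsilon W)$. If Cauchy--Schwarz is applied to these classes only, the third term of \eqref{largeeq} disappears, and we may take $y=X^{1/2}$. The error in \eqref{maineq} becomes $O(d(q)X^{1/3}q^{2/3}+X^{3/2+\epsilon}q^{-1})$, and Corollary \ref{cor} extends to $X^{2/3+\epsilon}\leq q\leq X^{1-\epsilon}$.
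\end{rmk}

\end{document}
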